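# Custodial supersymmetry beyond one loop in quiver theories

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study quiver theories obtained by orbifolding the $\mathcal N=4$ gauge theory by an arbitrary finite subgroup of $SU(4)$, with or without discrete torsion, and compute their two-loop effective potential in the deconstruction phase in closed form. Without torsion, every non-supersymmetric orbifold is quadratically divergent at two loops at the latest. With torsion this obstruction disappears. For every $\Gamma\ge2$ we construct an anomaly-free, non-supersymmetric $U(3n)^\Gamma$ theory which has a custodial supersymmetry and no quadratic divergences through $\Gamma-1$ loops. The two-loop squared masses of its scalar zero modes fall as $\Gamma^{-5}$.

---

Orbifolds of the $\mathcal N=4$ gauge theory [1] inherit its planar diagrams [2], even when the projection removes every supercharge. On their Higgs branch they also realize deconstructed extra dimensions [3]. It is therefore natural to ask how much of the ultraviolet softness of the mother theory survives at finite rank, where it could protect a hierarchy between the deconstruction scale $v$ and the cut-off $\Lambda$.

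Brax, Falkowski, Lalak and Pokorski [4] answered this question at one loop for $Z_\Gamma$ orbifolds. They showed that quadratic divergences cancel if there are no adjoint scalars (see also [5, 6]). They also found a custodial supersymmetry in the deconstruction phase. By this term we shall mean the following properties: the zero modes form an $\mathcal N=4$ theory, the whole spectrum is boson-fermion degenerate, and at one loop the vev remains a flat direction and the zero modes remain massless. They expected mass splittings at two loops, but did not calculate them.

Less is known at higher orders. Double-trace couplings run already at one loop [7]. Non-planar two-loop graphs were shown to lift the Higgs branch of a two-dimensional quiver theory [8], and they also enter the vacuum energy of non-commutative orbifolds [9]. On the other hand, it was argued in [5] that bifundamental scalars stay massless through three loops. Outside the class of orbifolds, two-loop cancellations have been arranged in particular models [10]. The strongest result we know is due to Arkani-Hamed, Cohen and Georgi [11], who postponed quadratic divergences to an arbitrary order by twisting a supersymmetric theory around a circle in theory space. In their deconstruction phase, however, bosons and fermions are split at tree level and the potential is generated at one loop.

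In this paper we show that the two kinds of protection can be had together. We first obtain the two-loop potential for any finite orbifold group. For ordinary orbifolds it implies that the one-loop cancellation of [4] cannot be extended, and it confirms the mass splittings expected there. The same formula shows that discrete torsion [12] offers a way out. We then construct orbifolds with torsion which keep the custodial supersymmetry and are free of quadratic divergences to any prescribed loop order. Their ultraviolet behaviour follows from the locality mechanism of [11]. What is new is that this mechanism operates inside an $\mathcal N=4$ orbifold, with an exactly degenerate tree-level spectrum.

Our conventions are as follows. The indices $A,B=1\dots4$ label the $\mathbf 4$ of $SU(4)$, and $(k,l,m)$ is a cyclic ordering of the three complex scalars. The index $i=1,2,3$ labels the lines of a two-loop graph, and $\sum_{\rm cyc}$ runs over their cyclic permutations. A diagonal $h\in SU(4)$ has eigenvalues $h_A=e^{i\alpha_A}$ with $\sum\alpha_A=0$, and it multiplies the $k$-th scalar by $h_kh_4$. It acts on ten-dimensional vectors by $R(h)$ and on 16-component spinors by $\mathcal S(h)$. We put

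$$t(h)={\rm tr}\,R(h),\qquad \sigma(h)=\tfrac12{\rm tr}\,\mathcal S(h),\qquad \Delta(h)=t-2-\sigma=\prod_A(1-h_A).\tag{1}$$

We work in Euclidean signature and regularize by dimensional reduction to $d$ dimensions.

Let $G\subset SU(4)$ be finite. The mother theory is ten-dimensional $U(n|G|)$ super Yang-Mills theory reduced to four dimensions, with lagrangian $(g^2|G|)^{-1}{\rm Tr}(\frac12F_{MN}F_{MN}+\dots)$. We embed $G$ in the gauge group by $n$ copies of its regular representation, which may be projective:

$$\gamma_h|h',c\rangle={\rm phase}\times|hh',c\rangle,\qquad c=1\dots n .\tag{2}$$

For commuting $a,b$ one has $\gamma_a\gamma_b=\epsilon(a,b)\gamma_b\gamma_a$, and the phase $\epsilon$ is the discrete torsion. The daughter theory contains the fields which are invariant under an R-symmetry rotation by $h$ combined with conjugation by $\gamma_h$. All $U(1)$ factors are kept, as in [4].

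In the deconstruction phase the six scalars are diagonal, with eigenvalue $R(h)x_c$ on $|h,c\rangle$. When all $x_c$ equal a point $x=(z_1,z_2,z_3)$ with trivial stabilizer, the unbroken group is $U(n)$, with coupling $g$. The models of [4] have $G=Z_\Gamma$, $\epsilon=1$, $g^2=g_0^2/\Gamma$ and $z_k=\sqrt2g_0v_k$.

In the background Feynman gauge each matrix element propagates as a massless ten-dimensional field, whose six extra momentum components are the difference of two eigenvalues. The group permutes the matrix elements freely. Hence for each $h\in G$ there remain $n^2$ copies of eight bosons and eight fermions, all of mass

$$m_h=|x-R(h)x| .\tag{3}$$

The level $h=1$ is the $\mathcal N=4$ multiplet of $U(n)$.

In a Feynman graph the projection attaches to each propagator a twist, summed over $G$. Invariance of the vertices allows us to remove the twists on a spanning tree. Every index loop is then a trace of $\gamma$'s and diagonal matrices. By (2) it vanishes unless its twists multiply to the identity, and this remains true with zero-mode legs attached. In a planar graph all twists are thereby forced to be trivial, as in [2], so the graph is one of the mother theory. There the vevs are flat and the unbroken multiplets are massless. One-loop graphs are planar, so the custodial supersymmetry holds for every $G$ and every $\epsilon$.

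We now calculate the first non-planar contribution. The two-loop colour factor is the difference of a planar term and a non-planar term with a single index loop. The latter has two independent twists $a,b$, and its index loop contains $\gamma_a\gamma_b\gamma_a^{-1}\gamma_b^{-1}$. The prefactor $1/|G|$ cancels against the sum over the label $h$ in this loop, and we get

$$V_2=-g^2\sum_{c=1}^n\ \sum_{ab=ba}\epsilon(a,b)\,\mathcal N(x_c;a,b).\tag{4}$$

Here $\mathcal N$ is the two-loop vacuum integral of the mother theory with the twists inserted.

Assign the twists $(f_1,f_2,f_3)=(a,b,1)$ to the three lines. Put $R_i=R(f_i)$ and $h_1=f_2f_3^{-1}$, with cyclic permutations. The ten-momenta at one vertex are $P_1=(p_1,(R_2-R_3)x)$ and cyclic, and at the other they are $P_i'=R_iP_i$. The denominators are $D_i=P_i^2=p_i^2+m_i^2$, where $m_i=m_{h_i}$. Define

$$J_i=\int\frac{d^dp}{(2\pi)^d}\frac1{p^2+m_i^2},\qquad I=\int\frac{d^dp_1\,d^dp_2}{(2\pi)^{2d}}\frac{1}{D_1D_2D_3}.$$

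With $t_i=t(h_i)$ and $U_3=P_1-P_2$, the Feynman rules give

$$\mathcal N=-\frac1{12}\int\frac{d^dp_1\,d^dp_2}{(2\pi)^{2d}}\frac{N}{D_1D_2D_3}+\frac1{12}\sum_{\rm cyc}(t_1t_2-t_3)J_1J_2,\tag{5}$$

$$N=\sum_{\rm cyc}\Big(t_3\,U_3'\cdot R_3U_3+2\,U_1'\cdot R_1R_2^{-1}R_3U_3+2\,P_2'\cdot R_3P_1+T_3\Big),\tag{6}$$

$$T_3={\rm tr}\big[\hat\gamma^M\hat P_1\,\mathcal S(h_2)\,\hat\gamma_M\,\mathcal S(h_1)\hat P_2\big],\qquad \hat P=P_M\hat\gamma^M .\tag{7}$$

The second term of (5) comes from the quartic vertex. The first two terms of (6) come from the cubic bosonic vertices, the third from the ghosts and the last from the fermions.

Since $a$ and $b$ commute, we may diagonalize them together. The three complex planes then contribute additively, and we write $[X]_z=\sum_k|z_k|^2X$, with $X$ evaluated in the plane $k$. For each $h_i$ introduce

$$\xi_i=\tfrac12(\alpha_k+\alpha_4),\qquad\mu_i=\tfrac12(\alpha_k-\alpha_4),\qquad\nu_i=\tfrac12(\alpha_l-\alpha_m),$$

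choosing the angles so that each of these sums to zero over $i$. Put $S_i=\sin\xi_i$, $C_i=\cos\xi_i$, $Y_i=\cos\mu_i$ and $Z_i=\cos\nu_i$. Then $m_i^2=4[S_i^2]_z$ and $t_i=2+4(C_i^2+Y_iZ_i)$. We shall need the identities

$$\kappa\equiv1-C_1C_2C_3=\tfrac12\sum_iS_i^2,\qquad \kappa^2=\sum_{\rm cyc}S_1^2S_2^2-S_1^2S_2^2S_3^2 .\tag{8}$$

Let $r_i$ be the eigenvalue of $R_i$ in the plane $k$. In that plane $P_1=(r_2-r_3)z_k$ and $P_1'=-r_1r_2r_3(\bar r_2-\bar r_3)z_k$. Each bosonic product in (6) therefore has the form $-{\rm Re}(X\tilde X)$, while its untwisted counterpart is ${\rm Re}(\bar X\tilde X)$. The difference is $-2\,{\rm Re}X\,{\rm Re}\tilde X$, which gives

$$\begin{aligned}U_3'\cdot R_3U_3&=U_3^2-32[S_1^2S_2^2]_z,\\ U_1'\cdot R_1R_2^{-1}R_3U_3&=U_1\cdot U_3-8[(S_1^2-2S_3^2)(S_3^2-2S_1^2)]_z,\\ P_2'\cdot R_3P_1&=P_1\cdot P_2+8[S_1^2S_2^2]_z .\end{aligned}\tag{9}$$

The untwisted products are linear in the $D_i$, because $2P_1\cdot P_2=D_3-D_1-D_2$. Using (8), the remaining part of the bosonic numerator is

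$$N_{\rm bos}=-128\Big[\kappa^2+\sum_{\rm cyc}S_1^2S_2^2Y_3Z_3\Big]_z .\tag{10}$$

In (7), the matrix $\mathcal S$ is a product of one rotation for each plane, with trace $16\prod_k\cos\xi$. Summing $\hat\gamma^M\cdots\hat\gamma_M$ over the two directions of a plane gives twice the reversed rotation in that plane, and it annihilates a vector lying in it. The chirality matrix does not contribute, since there are only two independent four-momenta. Let $c_k^\pm=\cos(\xi_1\pm\xi_2)$ in the plane $k$. Then $2c_l^+c_m^+=Y_3+Z_3$ and $c_l^-c_m^++c_l^+c_m^-=Y_1Z_2+Z_1Y_2\equiv W_3$, and we find

$$T_3=-B_3\,p_1\cdot p_2-128\,[S_1S_2(Y_3+Z_3+W_3)]_z,\tag{11}$$

$$B_3=32\Big(\prod_kc_k^++\sum_kc_k^-c_l^+c_m^+\Big)=32\big(C_1C_2(Y_3+Z_3)+C_3W_3\big).\tag{12}$$

We substitute $p_1\cdot p_2=P_1\cdot P_2-4[S_1S_2C_3]_z$. The part of the fermionic numerator not proportional to any $D_i$ is

$$N_{\rm fer}=-128\sum_{\rm cyc}\big[S_1S_2\big(\kappa(Y_3+Z_3)+S_3^2W_3\big)\big]_z .\tag{13}$$

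The sum of (10) and (13) factorizes:

$$N_{\rm bos}+N_{\rm fer}=-128\,[H(Y)H(Z)]_z,\qquad H(Y)=\kappa+\sum_{\rm cyc}S_1S_2Y_3 .\tag{14}$$

Moreover, each factor is a square. Writing $S_i$ and $e^{i\mu_i}$ in terms of eigenvalues, we have

$$H(Y)=\tfrac12\big|S_1+S_2e^{i\mu_3}+S_3e^{-i\mu_2}\big|^2=\tfrac18\Big|\sum_{\rm cyc}(r_2-r_3)(f_1)_k\Big|^2=\tfrac18|E_{k4}|^2,\tag{15}$$

and likewise $H(Z)=\frac18|E_{lm}|^2$, where

$$E_{AB}=(1-\bar a_A)(1-b_B)-(1-\bar b_A)(1-a_B).\tag{16}$$

It remains to collect the products $J_1J_2$. The coefficient of $D_3$ in $N$ is $2t_1+2t_2-t_3-4-\frac12(B_3-B_1-B_2)$. Including the quartic vertex, the coefficient of $J_1J_2$ in $12\,\mathcal N$ is therefore

$$(t_1-2)(t_2-2)+\tfrac12(B_3-B_1-B_2).\tag{17}$$

Since $\mathcal N$ is symmetric in $a$ and $b$, only ${\rm Re}\,\epsilon$ matters in (4). Both ${\rm Re}\,\epsilon$ and $J_1J_2$ are unchanged by $h_2\to h_2^{-1}$, so we may average (17) over this substitution. The first form of (12) gives

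$$B_3\to2\sigma_1\sigma_2,\qquad B_1\to2\sigma_1(t_2-2),\qquad B_2\to2\sigma_2(t_1-2),$$

and (17) becomes $\Delta(h_1)\Delta(h_2)$. The two-loop potential is thus

$$\boxed{\,V_2=-g^2\sum_{c=1}^n\sum_{ab=ba}\epsilon(a,b)\Big\{\tfrac14\Delta(a)\Delta(b)\,J(m_a^2)J(m_b^2)+\tfrac16\,\mathcal A(a,b)\,I(m_a^2,m_b^2,m_{ab^{-1}}^2)\Big\}\,}\tag{18}$$

where the masses are evaluated at $x_c$ and

$$\mathcal A(a,b)=\sum_k|z_k|^2\,|E_{k4}E_{lm}|^2\ \ge0 .\tag{19}$$

As a first check, the summand vanishes whenever $a$ and $b$ fix a common spinor.

The coefficients in (18) do not depend on $d$. Minimal subtraction therefore replaces $J$ by $\hat J/16\pi^2$ and $I$ by $\hat I/(16\pi^2)^2$, where $\hat J(u)=u(\ln (u/Q^2)-1)$ and $\hat I$ is the standard sunset function [13]. Here $Q$ is the scale at which all couplings take their orbifold values. We shall use

$$\frac{\partial\hat I(u_1,u_2,u_3)}{\partial\ln Q^2}=\sum_i\big(\hat J(u_i)-u_i\big),\qquad \hat I(u,w,w)\big|_{\text{non-analytic in }u}=-u\ln u\,\Big(\ln\frac w{Q^2}+O(u)\Big).\tag{20}$$

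The potential has the single-trace form $V_2=\sum_cf(x_c)$, so the scalar zero modes acquire the squared mass matrix $\frac12g^2\partial_I\partial_Jf$. The fermionic zero modes are massless at one loop, so their squared masses are of higher order.

We adopt the usual criterion that a two-loop quadratic divergence is a pole at $d=3$ [14]. At that point $J$ is finite and $I\simeq1/(32\pi^2(3-d))$. Hence

$$V_2\simeq-\frac{g^2}{192\pi^2(3-d)}\sum_c\sum_{ab=ba}\epsilon(a,b)\,\mathcal A(a,b).\tag{21}$$

For $\epsilon=1$ no cancellation between different pairs is possible, and there are two cases:

- if $G$ fixes a spinor, so that supersymmetry is preserved, every term vanishes;
- if $G$ fixes no spinor and $G\neq\{\pm1\}$, the sum is strictly positive for generic $x$.

To prove the second statement, note that the average of $\Delta$ over $G$ is $2+n_6-2n_4$, where $n_6$ and $n_4$ count the invariant vectors in the $\mathbf 6$ and the $\mathbf 4$. For $n_4=0$ this is positive, so some $h$ has $\Delta(h)\ne0$. From (16),

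$$\mathcal A(h,h^{-1})=\Delta(h)^2\sum_k|z_k|^2|1-h_kh_4|^4,\qquad \mathcal A(h,-1)=16\sum_k|z_k|^2|1-h_kh_4|^4 .\tag{22}$$

If $-1\notin G$, the first expression is positive for that $h$. If $-1\in G$, the second is positive for any $h\neq\pm1$. The remaining case $G=\{\pm1\}$ is divergent already at one loop [4].

Thus no ordinary non-supersymmetric orbifold, abelian or not, is free of quadratic divergences through two loops. In particular the three-loop cancellation proposed in [5] does not hold. The non-planar colour factors which cancel in the mother theory come with different twists in the daughter theory.

We can also show that the flat direction is lifted in all the models singled out in [4], namely abelian orbifolds with $\epsilon=1$ and no adjoint scalars or fermions. Take $x$ in the plane $k$, with $|z_k|=1$. By (20), the coefficient of $\ln^2Q^2$ in $V_2$ is

$$\frac{n g^2|G|^2}{12(16\pi^2)^2}\Big(\big\langle\mathcal A\textstyle\sum_im_i^2\big\rangle-3\langle\Delta m^2\rangle^2\Big),\tag{23}$$

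where the brackets denote group averages. Let $\lambda_A(h)=h_A$ and $u=\lambda_k\lambda_4$. Let $N_s$ and $N_f$ count the weights of $\mathbf 6$ and of $\mathbf 4+\bar{\mathbf 4}$ which equal $u$ as characters of $G$. Clearly $1\le N_s\le6$. Only $\bar\lambda_k,\bar\lambda_4,\lambda_l,\lambda_m$ can equal $u$, and one from each of these two pairs would give an adjoint scalar, so $N_f\le2$. Orthogonality of characters gives $\langle\Delta m^2\rangle=4-2N_s+2N_f$.

Next, put $q(w)=\sum_{i\ne j}w(f_if_j^{-1})$. Expanding (16), we find that $|E_{AB}|^2$ equals $6-q(\lambda_A)-q(\lambda_B)-q(\lambda_A\lambda_B)$ plus twelve monomials. Each monomial has coefficient $+1$ and is non-trivial in all three $f_i$, so it can pair only with another such monomial. Since $\langle q(w)q(w')\rangle=6(\delta_{w,w'}+\delta_{w,\bar w'})$, we obtain $\langle\mathcal A\rangle\ge36+6N_s+6N_f$. Finally, (15) implies $\mathcal A\le9(\sum m_i^2)^2$, and by convexity $\langle\mathcal A\sum m_i^2\rangle\ge\frac13\langle\mathcal A\rangle^{3/2}$. The inequality

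$$(36+6N_s+6N_f)^{3/2}>9\,(4-2N_s+2N_f)^2$$

holds in the whole allowed range. Hence (23) is positive, and the zero modes are split at two loops, as anticipated in [4].

The positivity of (21) is lost once $\epsilon\ne1$. To exploit this, take $\Gamma\ge2$ and let $G=Z_{3\Gamma}\times Z_3$ be generated by

$$\tau={\rm diag}(\omega,\omega^{-1},1,1),\qquad\beta={\rm diag}(\eta,\eta,\eta^{-1},\eta^{-1}),\qquad\omega=e^{2\pi i/3\Gamma},\quad\eta=e^{2\pi i/3}.\tag{24}$$

On a basis $e_j$, $j\in Z_{3\Gamma}$, tensored with $\mathbb C^{3n}$, we set

$$\gamma_\tau e_j=\omega^je_j,\qquad\gamma_\beta e_j=e_{j+\Gamma},\qquad\text{so that}\quad\epsilon(\tau,\beta)=\eta .\tag{25}$$

Every $\gamma_h$ with $h\ne1$ is traceless, so this representation is equivalent to one of the form (2).

The projection by $\tau$ produces the circular $\mathcal N=2$ quiver with $3\Gamma$ nodes. The projection by $\beta$ identifies the node $j+\Gamma$ with the node $j$, up to the R-symmetry rotation $\beta$. The daughter theory is therefore a circle of $\Gamma$ nodes, with gauge group $U(3n)^\Gamma$ and coupling $g_0^2=3\Gamma g^2$. Around this circle all fermions and the adjoint scalars pick up phases $\eta^{\pm1}$. The fermions are in adjoint or vector-like representations, so there are no gauge anomalies. The theory has three further properties:

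- it has no supersymmetry;
- its deconstruction phase has a custodial supersymmetry;
- it has no quadratic divergences through $\Gamma-1$ loops.

For the first, consider another vacuum, in which $\phi_1$ is proportional to the unit matrix on every link and the other scalars vanish. The diagonal $U(3n)$ is unbroken, but the phases shift every fermion momentum around the circle away from zero. This vacuum has massless gauge bosons and no massless fermion, neither a gaugino nor a goldstino. It is the Scherk-Schwarz vacuum of the kind studied in [11].

The second property was established above for all $G$ and $\epsilon$. Explicitly, let $r^2=|z_1|^2+|z_2|^2$ and $\rho=|z_3|$ both be non-zero, and put $\theta=2\pi j/3\Gamma$. The unbroken group is $U(n)$. The level $\tau^j\beta^s$ has squared mass

$$m_\theta^2=4r^2\sin^2\frac\theta2\quad(s=0),\qquad\qquad M_\theta^2=m_\theta^2+3\rho^2\quad(s=\pm1).\tag{26}$$

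For the third property, counterterms do not depend on the vacuum. It therefore suffices to examine graphs with one or two scalar legs in the symmetric phase. As in any such statement, we take the regulator to respect the supersymmetry of the untwisted theory and to act on the momentum integrals only.

In a planar graph, the index loops without legs leave at most one non-trivial twist $h$. It appears only if the two legs lie on different boundaries, in the combination ${\rm Tr}(\gamma_h\phi)\,{\rm Tr}(\gamma_h^{-1}\phi')$. The scalars shift $j$ by at most one unit, whereas $\gamma_\beta$ shifts it by $\Gamma\ge2$. These traces therefore vanish unless $h$ is a power of $\tau$. Up to an overall factor, the planar graphs are those of the $\mathcal N=2$ quiver with $3\Gamma$ nodes.

A non-planar graph with $L$ loops has at most $L-1$ boundaries, and the legs divide them into at most $L$ index lines. Each index line carries a node label, and the labels on the two sides of a propagator differ by $0$ or $\pm1$. For $L\le\Gamma-1$ at least one node is not visited. Cutting the circle at that node lifts the graph, uniquely up to translation, to the infinite open $\mathcal N=2$ chain, where there is no twist. This is the argument of [11]. The non-planar graphs are thus those of the chain.

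In both $\mathcal N=2$ theories quadratic divergences are absent by the non-renormalization theorems. The only possible exception, a Fayet-Iliopoulos term, vanishes for vector-like matter [15]. Planar and non-planar graphs cancel separately, because they carry different powers of $n$. This proves the claim.

Equation (21) provides an independent test. For $a=\tau^j\beta^s$ and $b=\tau^{j'}\beta^{s'}$, with angles $\theta$ and $\varphi$, the torsion is $\epsilon=e^{i\Gamma(s'\theta-s\varphi)}$. The function $\mathcal A$ vanishes for $s=s'=0$, and it is a trigonometric polynomial of degree at most two in each angle. The sum in (21) therefore vanishes for $\Gamma\ge3$, as it should.

We now evaluate the potential in this family. If exactly one of $a$, $b$, $ab^{-1}$ is a power of $\tau$, with angle $\theta$, then (16) gives $\mathcal A=9m_\theta^4/r^2$. There are six such choices of $(s,s')$, so for coincident $x_c$

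$$V_2=-\frac{9ng^2}{(16\pi^2)^2r^2}\sum_{\theta,\varphi}\cos(\Gamma\theta)\,m_\theta^4\,\hat I(m_\theta^2,M_\varphi^2,M_{\theta-\varphi}^2)+V_{\rm rest}.\tag{27}$$

The remainder $V_{\rm rest}$ involves only the masses $M$, which never vanish. It consists of Fourier coefficients of order at least $\Gamma$ of analytic periodic functions, and is exponentially small at large $\Gamma$. For $\Gamma\ge4$ it is also independent of $Q$: by (20), each term of its derivative is a trigonometric polynomial of degree at most three in an angle along which $\epsilon$ oscillates.

The first term of (27) is governed by the singularity at $\theta=0$. The Fourier coefficients of $\ln(4\sin^2\frac\theta2)$ are $-1/|p|$. Taking sixth differences, those of $m_\theta^6\ln m_\theta^2$ are $r^6c_p$, where

$$c_p=\frac{720}{p(p^2-1)(p^2-4)(p^2-9)},\qquad p\ge4 .$$

For $\Gamma\ge4$ we obtain exactly

$$\frac{\partial V_2}{\partial\ln Q^2}=-\frac{27\,\Gamma ng^2}{(16\pi^2)^2r^2}\sum_\theta\cos(\Gamma\theta)\,m_\theta^6\ln m_\theta^2=-\frac{81\,\Gamma^2ng^2r^4}{(16\pi^2)^2}\sum_{j\ge1,\ 3\nmid j}c_{j\Gamma}\ \neq0 .\tag{28}$$

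At large $\Gamma$ and fixed $r,\rho,Q$, we use the second formula of (20). The average of $\ln M_\varphi^2$ over $\varphi$ is $\ln\bar M^2$, with $\bar M=\frac12\big(\sqrt3\rho+\sqrt{3\rho^2+4r^2}\big)$. This yields

$$V_2=58320\,(1-3^{-7})\,\zeta(7)\,\frac{ng^2r^4}{(16\pi^2)^2\,\Gamma^5}\Big(\ln\frac{\bar M^2}{Q^2}+O(\Gamma^{-2})\Big).\tag{29}$$

The logarithm can be checked without any two-loop calculation. Locally the theory is an $\mathcal N=2$ quiver, in which only the $U(1)$ couplings run at one loop. The abelian mode with phase $\theta$ per link obeys $d\ln g_\theta^2/d\ln Q^2=3ng_0^2m_\theta^2/(16\pi^2r^2)$, and its squared mass is proportional to $g_\theta^2$. The abelian modes comprise six periodic bosons, two twisted bosons and eight twisted fermions. They therefore enter the supertrace with weight $6\cos\Gamma\theta$, and the running changes the one-loop potential at the rate

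$$\frac{dV_1}{d\ln Q^2}=\frac3{16\pi^2}\sum_\theta\cos(\Gamma\theta)\,\hat J(m_\theta^2)\,m_\theta^2\,\frac{9\Gamma ng^2m_\theta^2}{16\pi^2r^2}.\tag{30}$$

This cancels (28), in both sign and normalization.

---

These results have a simple reading in terms of D3 branes. Equation (18) is a sum over the boundary conditions of a torus with one hole, and $\epsilon(a,b)$ is the usual weight of a twisted torus [12]. The family (24) describes branes at $\mathbb C^2/Z_{3\Gamma}\times\mathbb C/Z_3$, with torsion between the two factors. The deconstruction phase corresponds to regular branes moved away from the singularity. Our statements concern the field theory only: we have not included twisted closed strings, which may be tachyonic or give masses to the $U(1)$ fields.

It is useful to compare the scales. The Kaluza-Klein spacing in (26) is $1/R\simeq2\pi r/3\Gamma$. Define $M_{\rm SUSY}^2$ by the two-loop curvature of the potential. Up to logarithms and $\Gamma$-independent factors, (29) gives

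$$M_{\rm SUSY}R\sim\frac{g^2}{16\pi^2}\,\Gamma^{-3/2}.$$

For a $Z_\Gamma$ orbifold with fixed shifts, (23) gives instead $M_{\rm SUSY}R\sim g^2\Gamma^2/16\pi^2$, after a quadratic divergence has been subtracted. Enlarging the quiver at fixed $g$ thus spoils the supersymmetry of the light spectrum in the ordinary models and improves it in the new ones. Note that (29) is quartic up to a logarithm, so it does not select a vev far below $Q$. As in [4], the value of $v$ must be fixed by additional physics.

---

We have calculated the two-loop potential in the deconstruction phase of any orbifold of the $\mathcal N=4$ theory by a finite subgroup of $SU(4)$. Without discrete torsion, its quadratic divergence is a sum of squares, and one loop is the limit of the protection available without supersymmetry.

With discrete torsion, the $U(3n)^\Gamma$ theories defined by (24) and (25) retain the degenerate spectrum, the $\mathcal N=4$ zero modes and the one-loop flat direction, while their quadratic divergences cancel through $\Gamma-1$ loops. We make no claim at higher orders, where graphs can wind around the quiver. In these theories the hierarchy $M_{\rm SUSY}\ll v\ll\Lambda$ is stable to any prescribed order of perturbation theory.
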